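\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of Global Existence for Rotationally Symmetric Inverse Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harvie's theorem that the Inverse Mean Curvature Flow of a mean-convex, rotationally symmetric embedded sphere in $\R^{n+1}$ with admissible necks is global, stays embedded, and becomes round after rescaling. The flow speed at the necks is controlled by a single barrier, which is linear in the distance to the axis and in the radial component of the normal. No preliminary gradient estimate is needed. The argument also raises the constant in the admissibility condition from $n^{\frac{n}{2(n-1)}}$ to $2\sqrt{n}$.
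\end{abstract}

\section{Introduction}

Star-shapedness is the classical condition under which an expanding curvature flow carries a hypersurface to a round sphere. A smooth family of immersions $F:\Sph^n\times[0,T)\to\R^{n+1}$, $n\geq 2$, is a solution of Inverse Mean Curvature Flow (IMCF) when
\begin{equation}\label{IMCF}
\partial_t F=\frac{1}{H}\,\nu ,
\end{equation}
with $\nu$ the outer unit normal of $N_t=F_t(\Sph^n)$ and $H>0$ its mean curvature. For star-shaped $N_0$, global existence and convergence are due to Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. Huisken and Ilmanen \cite{HI08} proved that, for any closed initial hypersurface, the flow continues as long as $H$ stays away from zero.

Harvie \cite{Harvie} went beyond the star-shaped class by considering spheres of revolution. Removing from such a sphere the two caps, over which the distance to the axis is monotone, leaves a region $B_0$ called the bridge (Definition \ref{def:bridge}). Let $p$ be the principal curvature in the directions of rotation. In \cite{Harvie}, $N_0$ is called \emph{admissible} if the ratio of the extreme values of $p$ on $\overline{B}_0$ is less than $n^{\frac{n}{2(n-1)}}$. Since $n\leq 2^{n-1}$, this number is at most $\sqrt{2n}$. The following statement therefore contains the main theorem of \cite{Harvie}.

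\begin{theorem}[Global Existence and Convergence]\label{main}
Let $F_0:\Sph^n\to\R^{n+1}$ be a smooth, rotationally symmetric embedding with $H>0$. Suppose that $B_0$ is empty or that
\begin{equation}\label{adm}
\max_{\overline{B}_0}p<2\sqrt{n}\,\min_{\overline{B}_0}p .
\end{equation}
Then the maximal solution of \eqref{IMCF} has $T_{\max}=+\infty$, and every $N_t$ is embedded. If $R$ is the inradius of $N_0$, then $N_t$ is star-shaped for all
\[
t\geq t_*=n\log\big(R^{-1}\operatorname{diam}N_0\big).
\]
As $t\to\infty$, suitable parametrizations of $e^{-t/n}N_t$ converge in $C^\infty$ to a round sphere.
\end{theorem}

The difficulty is to bound $H$ from below on the bridge. Write $u$ for the distance to the axis and $w=up$ for the radial component of $\nu$. The proof in \cite{Harvie}, which is the only earlier one we know, has three stages. It bounds $p$ on both sides, deduces the gradient estimate $w>n^{-1/2}$, and then estimates the speed with a function of Ecker and Huisken \cite{EH} whose reciprocal is $w$ minus a constant. The bridge can change discontinuously in time, so this requires a maximum principle for non-cylindrical domains, whose hypotheses are checked with the help of Sturm's theorem.

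We replace the constant by a multiple of the rescaled height, and work with
\[
\phi=w-c\,e^{-\frac{t}{n-1}}u .
\]
Under the linearized flow, $\phi$ satisfies an exact identity in which the profile curvature appears only through a square of favorable sign. One lower bound for $H\phi$ then does the work of the lower bound for $p$, the gradient estimate and the speed estimate together. All it needs is a bound for the rescaled height on the bridge. We also exhaust the bridge by closed sets which cannot grow suddenly, so that the first and second derivative tests take the place of the non-cylindrical theory.

Several ingredients come from \cite{Harvie}: the bridge itself, the scaling of the height, the fact that $H$ is controlled at local maxima of $u$, and the use of translated support functions. Dividing the speed by a positive solution or supersolution of the linearized equation is a standard device; see \cite{HI08,CD}. Our treatment of the bridge is in the spirit of lap-number arguments \cite{Matano}, although it uses no result of that theory. In a different direction, Li \cite{Li} recently weakened star-shapedness by adding a rotation field to the position vector. By averaging, a hypersurface of revolution satisfying that condition is already star-shaped.

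Section 2 describes the profile curve and proves embeddedness, and Section 3 derives the evolution equations. Section 4 gives a minimum principle on the bridge, which is applied to the height in Section 5 and to the speed in Section 6. Section 7 extends the speed bound to the whole hypersurface, and Section 8 completes the proof. The waiting time $t_*$ is known from \cite{HarvieStar}; we include a proof in the Appendix. Apart from standard formulas, we quote only short-time existence, the continuation criterion of \cite{HI08}, and the theorem of Gerhardt and Urbas.

\section{The Profile Curve and Embeddedness}

Throughout, $F_0$ is a smooth, rotationally symmetric embedding with $H>0$. By \cite[Theorem 7.17]{HP}, it is the initial value of a unique smooth solution of \eqref{IMCF} with $H>0$ on a maximal interval $[0,T_{\max})$. Condition \eqref{adm} will not be used until Section 6.

Take the axis of symmetry to be the $x_1$-axis. Then $N_0$ is generated by a simple arc in the upper half-plane which meets the axis only at its ends, and does so orthogonally. We parametrize $N_0$ so that $F_0$ commutes with the action of $O(n)$. By uniqueness, so does every $F_t$. In polar coordinates $(\sigma,\omega)\in[0,\pi]\times\Sph^{n-1}$ on $\Sph^n$, this means that
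\[
F=\big(x(\sigma,t),\,u(\sigma,t)\,\omega\big),
\]
and we may assume $x(0,0)<x(\pi,0)$. Because $F_t$ is an immersion, $u>0$ away from the poles $\sigma=0,\pi$, and the profile curve $(x,u)$ remains orthogonal to the axis at the poles.

A prime denotes the arc length derivative along the profile, and $\partial_t$ is taken at fixed $\sigma$. Write $(x',u')=(\cos\theta,\sin\theta)$ with $\theta$ continuous, and put $w=\cos\theta$. Then $\nu=(-u',w\omega)$. The principal curvatures are $k=-\theta'$ and, with multiplicity $n-1$, $p=w/u$. Hence
\begin{equation}\label{basic}
H=k+(n-1)p,\qquad |A|^2=k^2+(n-1)p^2,\qquad u''=-kw .
\end{equation}
The poles are umbilic by symmetry.

\begin{proposition}[Embeddedness]\label{embed}
For every $t\in[0,T_{\max})$ we have $w>0$ on $(0,\pi)$, and $F_t$ is an embedding. Moreover, $u'=1$ at $\sigma=0$ and $u'=-1$ at $\sigma=\pi$.
\end{proposition}

\begin{proof}
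At $t=0$, the profile and its mirror image in the axis form a smooth simple closed curve, traversed clockwise. Its tangent turns by $-2\pi$, and each half contributes $-\pi$. We may thus take $\theta=\pi/2$ at $\sigma=0$ and $\theta=-\pi/2$ at $\sigma=\pi$. These values persist in time, since $\theta$ is continuous and $\cos\theta=0$ at the poles.

Wherever $\cos\theta=0$ we have $\theta'=-k<0$, because there $k=H$ off the axis and $k=H/n$ at a pole. So $\theta(\cdot,t)$ takes each of the values $\pm\pi/2$ at most once, and $|\theta|<\pi/2$ on $(0,\pi)$. It follows that $x'=w>0$, and the profile is a graph over the axis.
\end{proof}

In particular, $w=1$ at every critical point of $u$.

\begin{definition}\label{def:bridge}
The \textbf{bridge} $B_t$ is the set of $\sigma$ for which there are $a<\sigma<b$ with $u'(a,t)<0<u'(b,t)$. We write $B=\{(\sigma,t):\sigma\in B_t\}$.
\end{definition}

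If it is not empty, $B_t$ is the interval $(\alpha,\beta)$ with $\alpha=\inf\{u'<0\}$ and $\beta=\sup\{u'>0\}$. Since $u'=-\langle\nu,e_1\rangle$, this is the bridge of \cite{Harvie}, and $[0,\alpha)$ and $(\beta,\pi]$ are the caps.

\section{Evolution Equations}

The linearization of \eqref{IMCF} is the operator
\[
L=\partial_t-\frac{1}{H^2}\big(\Delta+|A|^2\big).
\]
Time translations, space translations and dilations preserve the flow. They give the standard equations \cite{HI08,CD}
\begin{equation}\label{jacobi}
L(H^{-1})=0,\qquad L\langle\nu,e\rangle=0\quad(e\in\R^{n+1}),\qquad L\langle F,\nu\rangle=0 .
\end{equation}
By the first of these and the product rule, every smooth function $f$ satisfies
\[
\big(\partial_t-H^{-2}\Delta\big)(Hf)+2H^{-3}\langle\nabla H,\nabla(Hf)\rangle=H\,Lf .
\]
Consequently,
\begin{equation}\label{test}
\partial_t(Hf)\geq H\,Lf\qquad\text{at a spatial local minimum of }Hf .
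\end{equation}

\begin{proposition}[Evolution of $r$ and $w$]\label{evolution}
Let $r=e^{-\frac{t}{n-1}}u$ be the rescaled height. Away from the poles,
\begin{align}
\partial_t r&=-\frac{k}{(n-1)H}\,r,\label{rt}\\
H^2Lr&=-\frac{n-1}{u^2}\,r-\frac{n}{n-1}\,k^2r,\label{Lr}\\
H^2Lw&=-\frac{n-1}{u^2}\,w .\label{Lw}
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{rt} follows from $\partial_tu=w/H=up/H$. Next,
\[
\Delta u=u''+(n-1)\frac{(u')^2}{u}=\Big(\frac{n-1}{u^2}-Hp\Big)u ,
\]
and therefore
\[
H^2Lr=-\frac{n-1}{u^2}\,r-\Big(|A|^2-Hp+\frac{kH}{n-1}\Big)r .
\]
By \eqref{basic}, the last bracket equals $\frac{n}{n-1}k^2$, which proves \eqref{Lr}.

Finally, $\langle\nu,e_2\rangle=w\omega_1$, where the coordinate function $\omega_1$ on $\Sph^{n-1}$ satisfies $\Delta_{\Sph^{n-1}}\omega_1=-(n-1)\omega_1$. Thus $\Delta(w\omega_1)=\big(\Delta w-(n-1)u^{-2}w\big)\omega_1$, and \eqref{Lw} follows from $L\langle\nu,e_2\rangle=0$.
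\end{proof}

\section{A Minimum Principle on the Bridge}

We approximate the bridge from inside, using the function $g=e^{-t}Hu'$. Since $Lu'=0$, we can apply \eqref{test} to $f=\pm e^{-t}u'$. This shows that
\begin{equation}\label{g}
\begin{aligned}
&\partial_tg>0\ \text{ at a negative spatial local minimum of } g,\\
&\partial_tg<0\ \text{ at a positive spatial local maximum of } g.
\end{aligned}
\end{equation}
For $\delta>0$, let $K^\delta$ be the set of $(\sigma,t)$ for which there are $a\leq\sigma\leq b$ with $g(a,t)\leq-\delta$ and $g(b,t)\geq\delta$. These sets are closed in $[0,\pi]\times[0,T_{\max})$. They increase as $\delta$ decreases, and their union is $B$.

A nonempty time slice $K^\delta_t$ is an interval $[a,b]$, where $a$ is the first point with $g\leq-\delta$ and $b$ is the last point with $g\geq\delta$. As $g(0,t)>0>g(\pi,t)$, we have $0<a<b<\pi$ and
\begin{equation}\label{ends}
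g(a,t)=-\delta,\qquad g(b,t)=\delta,\qquad g'(a,t)\leq0,\qquad g'(b,t)\leq0 .
\end{equation}

\begin{lemma}[First Contact]\label{contact}
Let $f(\sigma,t)$ be smooth near $K^\delta$. Suppose that $f>\eps$ on $K^\delta_0$, and that $f\leq\eps$ at a point $(\sigma_1,t_1)\in K^\delta$. Then there are a time $t_0\in(0,t_1]$ and a minimum point $\sigma_0$ of $f(\cdot,t_0)$ on $K^\delta_{t_0}$ such that one of the following holds at $(\sigma_0,t_0)$:
\begin{enumerate}
\item[(i)] $\sigma_0$ is an endpoint of $K^\delta_{t_0}$, and $f\leq\eps$;
\item[(ii)] $\sigma_0$ is an interior point of $K^\delta_{t_0}$, $f=\eps$, and $\partial_tf\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there is a first time $t_0\in(0,t_1]$ at which $f\leq\eps$ somewhere on $K^\delta_{t_0}=[a,b]$. Let $\sigma_0$ minimize $f(\cdot,t_0)$ on this interval, and suppose $a<\sigma_0<b$. It suffices to show that $\sigma_0\in K^\delta_t$ for all $t<t_0$ close to $t_0$. Indeed, then $f(\sigma_0,t)>\eps$ at these times, and (ii) follows.

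We first find a point of $[0,\sigma_0]$ at which $g\leq-\delta$ at all such times. If $g(\cdot,t_0)<-\delta$ somewhere on $[0,\sigma_0]$, continuity provides one. Otherwise $a$ is a local minimum of $g(\cdot,t_0)$, with value $-\delta$. Then $\partial_tg(a,t_0)>0$ by \eqref{g}, so $a$ is such a point. In the same way, some point of $[\sigma_0,\pi]$ has $g\geq\delta$ at all $t<t_0$ close to $t_0$.
\end{proof}

\section{Height Estimates}

By \eqref{basic} and \eqref{rt}, $\partial_tr$ has the sign of $u''$. Both bounds for the height come from this observation.

\begin{proposition}[Height Estimates]\label{height}
Let $U=\max_{N_0}u$, and let $m$ be any number such that $u\geq m$ on $B_0$. Then
\[
r\leq U\ \text{ everywhere},\qquad r\geq m\ \text{ on }B .
\]
In particular, $B$ is empty if $B_0$ is empty. Furthermore, $|F|\leq e^{t/n}\max|F_0|$.
\end{proposition}

\begin{proof}
At a spatial maximum of $r$ we have $\partial_tr\leq0$. At a spatial maximum of $|F|$ we have $H\geq n/|F|$, so $\partial_t|F|\leq|F|/n$. The two upper bounds follow from the maximum principle.

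Suppose that $r<m$ at a point of $B$. This point lies in some $K^\delta$, and we can choose $\eta>0$ and $\eps<m$ so that $f=r+\eta t\leq\eps$ there. Apply Lemma \ref{contact}. Case (i) is impossible, because $f'(a)<0<f'(b)$ by \eqref{ends}, so neither endpoint is a minimum. In case (ii) we have $u''\geq0$, so $\partial_tf\geq\eta>0$, again a contradiction.

If $B_0$ is empty, we may take $m>U$, and then $B$ must be empty.
\end{proof}

\section{The Speed over the Bridge}

Assume now that $B_0=(\alpha,\beta)$ is not empty and that \eqref{adm} holds. Put $m=\min_{\overline{B}_0}u$. At $t=0$, the function $u$ is nondecreasing on $[0,\alpha]$ and nonincreasing on $[\beta,\pi]$, and $u'$ vanishes at $\alpha$ and $\beta$. So $u$ takes both values $m$ and $U$ at critical points in $\overline{B}_0$, where $p$ equals $1/m$ and $1/U$, respectively. By \eqref{adm}, we can fix a constant $c$ with
\begin{equation}\label{c}
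\frac{1}{2\sqrt{n}\,m}<c<\min_{\overline{B}_0}p\leq\frac1U .
\end{equation}
The first inequality allows us to fix $\kappa>n$ with
\begin{equation}\label{kappa}
\frac1\kappa<\frac1n-\frac{1}{4n^2c^2m^2}.
\end{equation}
Define
\[
\phi=w-cr,\qquad \psi=e^{\frac{\kappa t}{n-1}}\phi .
\]
At $t=0$ we have $\psi=u(p-c)>0$ on $\overline{B}_0$. The next lemma is the central computation.

\begin{lemma}[The Barrier]\label{barrier}
$L\psi>0$ at every point where $r\geq m$ and $\phi>0$.
\end{lemma}

\begin{proof}
Combining \eqref{Lr} and \eqref{Lw} gives
\[
H^2L\phi=\frac{n}{n-1}\,k^2cr-\frac{n-1}{u^2}\,\phi .
\]
Set $z=cr\geq cm$ and $h=\frac{uH}{n-1}$, so that $\frac{uk}{n-1}=h-w$. Then
\begin{equation}\label{Lpsi}
\frac{u^2H^2}{n-1}\cdot\frac{L\psi}{\psi}=Q-1,\qquad\text{where}\quad Q=\frac{nz}{\phi}(w-h)^2+\kappa h^2 .
\end{equation}
The Cauchy--Schwarz inequality, applied to $w=(w-h)+h$, yields
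\[
w^2\leq Q\Big(\frac{\phi}{nz}+\frac1\kappa\Big).
\]
On the other hand, $\phi=w-z$, so completing the square and using \eqref{kappa} gives
\[
w^2-\frac{\phi}{nz}=\Big(w-\frac{1}{2nz}\Big)^2+\frac1n-\frac{1}{4n^2z^2}>\frac1\kappa .
\]
Hence $Q>1$, and \eqref{Lpsi} shows that $L\psi>0$.
\end{proof}

\begin{theorem}[Speed Estimate on the Bridge]\label{bridge}
There is an $\eps>0$ such that $H\psi>\eps$ on $B$.
\end{theorem}

\begin{proof}
Consider first a point where $u'=0$ and $u''\leq0$. There $w=1$ and $k\geq0$, so $H\geq(n-1)/u$. Since $r\leq U$, $cU<1$ and $\kappa>1$, it follows that
\begin{equation}\label{peak}
H\psi\geq\frac{(n-1)(1-cU)}{U}>0 .
\end{equation}
Choose $\eps>0$ smaller than this constant and smaller than the initial minimum of $H\psi$ on $\overline{B}_0$.

Suppose that $H\psi\leq\eps$ at some $(\sigma_1,t_1)\in B$. The set
\[
Z=\{(\sigma,t)\in[0,\pi]\times[0,t_1]:\ H\psi\leq\eps,\ g'\leq0\}
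\]
is compact. A zero of $g$ in $Z$ would have $u'=0$ and $u''\leq0$, which \eqref{peak} excludes. We can therefore choose $\delta>0$ so small that $|g|>\delta$ on $Z$ and $(\sigma_1,t_1)\in K^\delta$.

Apply Lemma \ref{contact} to $f=H\psi$. In case (i), \eqref{ends} gives a point of $Z$ with $|g|=\delta$, contrary to the choice of $\delta$. In case (ii) we have $H\psi=\eps$, so $\phi>0$, while $r\geq m$ by Proposition \ref{height}. Then \eqref{test} and Lemma \ref{barrier} give $\partial_t(H\psi)>0$, a contradiction.
\end{proof}

Only the following consequence is needed in the sequel.

\begin{corollary}\label{critical}
Under the hypotheses of Theorem \ref{main}, for each finite $T\leq T_{\max}$ the function $uH$ has a positive lower bound on $\{u'=0,\ t<T\}$.
\end{corollary}

\begin{proof}
Consider a point with $u'=0$. If $u''\leq0$, then $uH\geq n-1$. If $u''>0$, the point lies in $B$, so $B_0$ is not empty. In that case $u\geq m$ and $\phi\leq1$, and Theorem \ref{bridge} gives $uH\geq m\eps e^{-\frac{\kappa T}{n-1}}$.
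\end{proof}

\section{The Speed over the Whole Hypersurface}

Wherever $u'$ has a sign, the support function with respect to a distant point of the axis is positive. This reduces the speed estimate to the critical points of $u$, without any need to follow the caps in time.

\begin{theorem}[Global Speed Estimate]\label{speed}
Under the hypotheses of Theorem \ref{main}, for each finite $T\leq T_{\max}$ the mean curvature has a positive lower bound on $\Sph^n\times[0,T)$.
\end{theorem}

\begin{proof}
Let $M=e^{T/n}\max|F_0|$, so that $|F|\leq M$ for $t<T$. Define
\[
\Theta=\langle F,\nu\rangle+2M|u'|=uw-xu'+2M|u'| .
\]
Then $0<uw+M|u'|\leq\Theta\leq3M$. On the open set $\{u'\neq0\}$, which contains the poles, $\Theta$ is smooth and $L\Theta=0$ by \eqref{jacobi}. Thus $L(e^t\Theta)=e^t\Theta>0$ on this set.

Fix $t_1<T$. By \eqref{test}, the minimum of $e^tH\Theta$ over $\Sph^n\times[0,t_1]$ cannot be attained at a point with $t>0$ and $u'\neq0$. Since $\Theta=u$ where $u'=0$, we conclude that
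\[
3Me^TH\geq\min\Big\{\min_{N_0}H\Theta,\ \inf_{\{u'=0,\ t<T\}}uH\Big\}
\]
for $t\leq t_1$. The right-hand side does not depend on $t_1$, and it is positive by Corollary \ref{critical}.
\end{proof}

\section{Global Existence and Convergence}

We now state the two results that turn the speed estimate into Theorem \ref{main}.

\begin{theorem}[Continuation, {\cite[Corollary 2.3]{HI08}}]\label{continuation}
Let $F$ be a smooth closed solution of \eqref{IMCF} on $[0,T)$, with $T<\infty$. If $H$ is bounded below by a positive constant, then $F$ extends smoothly beyond $T$.
\end{theorem}

\begin{theorem}[Star-Shaped Data, \cite{Gerhardt,Urbas}]\label{GU}
Let $N_0$ be a smooth closed embedded hypersurface with $H>0$ and $\langle F_0,\nu\rangle>0$. Then its IMCF exists for all time, and the hypersurfaces $e^{-t/n}N_t$ are radial graphs which converge in $C^\infty$ to a round sphere centered at the origin.
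\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $T_{\max}$ were finite, Theorems \ref{speed} and \ref{continuation} would extend the solution past it. Hence $T_{\max}=+\infty$, and each $N_t$ is embedded by Proposition \ref{embed}. By Proposition \ref{waiting} below, there is a point $y_0$ such that $\langle F-y_0,\nu\rangle>0$ for all $t\geq t_*$. Theorem \ref{GU}, applied to $N_{t_*}-y_0$, shows that $e^{-t/n}(N_t-y_0)$ converges smoothly to a round sphere. So does $e^{-t/n}N_t$, because $e^{-t/n}y_0\to0$.
\end{proof}

\begin{remark}
The applications in \cite{Harvie}, to the Minkowski inequality and to minimal disks, use admissibility only through the conclusion of Theorem \ref{main}. They therefore hold under \eqref{adm} as well.
\end{remark}

\appendix
\section{Appendix: The Waiting Time for Star-Shapedness}

The following statement does not use rotational symmetry. It is due to Harvie \cite{HarvieStar}, and rests on the reflection method of Chow and Gulliver \cite{CG} and the level set formulation of Huisken and Ilmanen \cite{HI01}. For smooth solutions the argument is brief.

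\begin{proposition}\label{waiting}
Let $\{N_t\}_{0\leq t<\infty}$ be a smooth embedded solution of \eqref{IMCF}, and suppose that $N_0$ encloses a ball of radius $R$ centered at $y_0$. Then $\langle F-y_0,\nu\rangle>0$ for all $t\geq n\log(R^{-1}\operatorname{diam}N_0)$.
\end{proposition}

\begin{proof}
Assume $y_0=0$. Let $D=\operatorname{diam}N_0$, and let $E_t$ be the open region bounded by $N_t$. Then $|y|\leq D-R$ on $\overline{E}_0$. The $N_t$ are embedded and move strictly outward, so $\overline{E}_s\subset E_t$ for $s<t$. We have $H\leq n/|F|$ at a minimum of $|F|$ and $H\geq n/|F|$ at a maximum, which gives
\[
Re^{t/n}\leq|F|\leq De^{t/n}.
\]
Thus the $N_t$ foliate $\R^{n+1}\setminus E_0$. Define $\tau=t$ on $N_t$ and $\tau=0$ on $E_0$. This function is continuous, and $\tau(y)=n\log|y|+O(1)$ at infinity. Outside $\overline{E}_0$ it is smooth with $\nabla\tau=H\nu$, so the trace of $\nabla^2\tau$ over $(\nabla\tau)^\perp$ equals $|\nabla\tau|^2$.

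Let $P=\{\langle y,e\rangle\geq d\}$, where $|e|=1$ and $d>D-R$. Let $\tau^*$ be the composition of $\tau$ with the reflection in $\partial P$. For $\lambda>1$, the function $\tau^*-\lambda\tau$ is negative on $\partial P$ and near infinity. Suppose that it has a positive maximum in $P$. At that point both functions are positive, hence smooth, and
\[
\nabla\tau^*=\lambda\nabla\tau\neq0,\qquad \nabla^2\tau^*\leq\lambda\nabla^2\tau .
\]
Taking traces over $(\nabla\tau)^\perp$ gives $\lambda^2\leq\lambda$, which is false. Letting $\lambda\to1$, we obtain $\tau^*\leq\tau$ on $P$, and so $\langle\nabla\tau,e\rangle\geq0$ on $\partial P$.

We have shown that $\langle\nu(y),e\rangle\geq0$ whenever $\langle y,e\rangle>D-R$. If $y\in N_t$ and $t\geq n\log(D/R)$, then $|y|\geq D$, so this holds for all unit vectors $e$ near $y/|y|$. Therefore $\langle\nu(y),y\rangle>0$.
\end{proof}

\end{document}
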